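\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\El}{El}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Sp}{\mathcal S}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\PP}{\mathcal P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\begin{document}

\title[Finitely coherent topoi]{Finitely coherent topoi not arising from simplicial categories}
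\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we show that limits, colimits and generators cannot take the place of the higher coherence in a homotopy theory. For each $k$ we construct a complete Segal space, defined through simplicial degree $k$, which satisfies the axioms for a presheaf $\infty$-topos in that range, but whose enriched homotopy category is not that of any simplicial category. We then give a continuum of model categories of simplicial presheaves, no two of them Quillen equivalent, whose complete Segal spaces agree through every finite degree.
\end{abstract}

\maketitle

\section{Introduction and Overview}

Following Dwyer and Kan \cite{dk}, the homotopy theory of a model category is recorded by a simplicial category, and following Rezk \cite{rezk} it can equally well be recorded by a complete Segal space $W$. Bergner proves that these two points of view are equivalent \cite{three}, and in \cite{bergner} she describes the spaces $W_n$ which arise. In degree zero one finds the disjoint union of the classifying spaces $B\Aut^h(x)$, in degree one the mapping spaces appear, and the Segal condition then gives the homotopy types of the remaining spaces. What is left is the simplicial structure, an infinite list of coherences for composition.

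For an arbitrary simplicial category this list cannot be cut off, as has been understood since Stasheff's work on $A_k$-spaces \cite{stasheff}; see also \cite[\S 19.4]{simpson}. However, the homotopy theories which come from model categories are far from arbitrary. They have limits and colimits, and universal properties are the usual means of getting coherence for free. Furthermore, completeness identifies the equivalences with the paths in $W_0$, so that they compose coherently to all orders no matter how few degrees of $W$ are given. Thus, two questions arise. Does a complete Segal space which is given only through some large degree $k$, and which has enough universal properties, come from a simplicial category? If so, is that simplicial category determined? Objects of this kind also occur in homotopy type theory, as univalent wild categories with finitely many coherences \cite{ck}, \cite{chen}. There, a parametricity axiom of Lord is known to make many constructions on complete categories automatically coherent; see \cite[\S 3.3]{aberle}.

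Analogous questions have been much studied for triangulated categories. A triangulated category can have inequivalent models, by work of Schlichting \cite{schlichting} and of Dugger and Shipley \cite{ds}, or no model, by work of Muro, Schwede, and Strickland \cite{mss}. Closest to this paper is the example of Rizzardo and Van den Bergh \cite{rvdb}, who glue pretriangulated $A_n$-categories along a bimodule to obtain one with no $A_\infty$-enhancement. We also glue along a functor which is only finitely coherent. However, an $A_n$-category has a set of objects rather than a space of them, and no completeness condition is imposed. Our functor must instead be coherent to all orders on the automorphisms of every object, including the very large objects built by colimits. In the other direction, a combinatorial model category is determined by its derivator \cite{renaudin}, which uses diagrams of unbounded dimension.

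Our goal is to answer both questions in the negative, for the homotopy theories with the strongest exactness properties, namely the presheaf $\infty$-topoi. In Theorem \ref{nomodel} we construct, for every $k$, a complete Segal space through degree $k$ which has all limits and colimits of dimension at most $k-2$, together with a set of generators whose mapping spaces preserve them and detect equivalences. Nevertheless, its homotopy category, enriched in the homotopy category of spaces, is not that of any simplicial category. Hence not even its part in degrees $0$, $1$ and $2$ extends to a Segal space, however large $k$ may be.

We then show, in Theorem \ref{nonunique}, that there are $2^{\aleph_0}$ inequivalent presheaf $\infty$-topoi whose complete Segal spaces agree through degree $k$ for every $k$. No homotopy groups are discarded in this comparison. These topoi have the same spaces $B\Aut^h(x)$, the same mapping spaces, and the same spaces of diagrams of any finite-dimensional shape.

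Both theorems come from one construction. Acyclic maps of spaces are homotopy epimorphisms \cite{hh}, so that a connected colimit of them behaves like a join in a poset. We use this fact to build a colimit-preserving functor on a presheaf category which is governed by a map to the poset of simplices of a complex $K$, and which can be twisted by any local system on $K$. A chain of $k$ morphisms then meets only the $k$-skeleton of this poset, whatever automorphisms its objects may have. On the other hand, if the acyclic groups involved are large enough, the stable type of the whole local system can be recovered from the resulting homotopy theory. In this way a classical obstruction, such as Carlsson's counterexample to Steenrod's Moore space problem \cite{carlsson}, can be hidden beyond any given degree.

We should mention two limitations. The construction is unstable in an essential way, and says nothing about stable homotopy theories. Also, our axioms are the ones which characterize presheaf $\infty$-topoi when $k=\infty$; we do not discuss dependent products or object classifiers for finite $k$.

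\section{Background on Homotopy Theories and Acyclic Spaces}

In this section, we fix notation and collect the facts about presheaves and acyclic groups which are used later.

We work with quasi-categories as in \cite{htt}, passing to a larger universe for large ones. We write $\Sp$ for the quasi-category of small spaces and $\C^\simeq$ for the largest Kan complex in $\C$. Limits and colimits are meant in the homotopical sense, and a poset is identified with its nerve. The complete Segal space of $\C$ is given by
\[ (N\C)_n=\Fun(\Delta^n,\C)^\simeq \]
\cite{jt}. For a small simplicial category $\C$, the projective model category of simplicial presheaves has underlying quasi-category $\PP(\C)=\Fun(\C^{op},\Sp)$ \cite[4.2.4.4]{htt}. Its classification diagram, in the sense of \cite{rezk} and \cite{bergner}, is equivalent to $N\PP(\C)$ \cite{mg}.

For any simplicial set $D$, maps $X\colon D\to\Sp$ correspond up to equivalence to left fibrations $\El(X)\to D$ with small fibers \cite[2.2.1.2, \S 3.3.2]{htt}. The weak homotopy type of $\El(X)$ is the colimit of $X$. A cocone $D^\triangleright\to\Sp$ is a colimit precisely when the part of its total space lying over $D$ includes into the whole by a weak equivalence \cite[3.3.4.5, 3.3.4.6]{htt}.

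\begin{prop}\cite[\S 5.1.6]{htt}\label{recognize}
Let $\X$ be locally small and cocomplete. Let $\C$ be a small full subcategory such that the functors $\Map(c,-)$, for $c$ in $\C$, preserve colimits and jointly reflect equivalences. Then $\X\simeq\PP(\C)$. The objects $x$ of $\X$ for which $\Map(x,-)$ preserves colimits are exactly the retracts of objects of $\C$.
\end{prop}

We now turn to acyclic groups. Higman's group
\[ J=\langle\, g_i \ (i\in\Z/4) \mid g_i^{-1}g_{i+1}g_i=g_{i+1}^2\,\rangle \]
is infinite \cite{higman}, and the complex of this presentation is aspherical and acyclic \cite{dv}. For $1\le\ell\le\infty$, let $\Pi$ be the direct sum of $\ell$ copies of $J$, and let $A=B\Pi$. For a finite set $\sigma$, the product $A^\sigma=B(\Pi^\sigma)$ is a pointed acyclic space, and it is a finite complex if $\ell$ is finite. An \emph{induced module} over a group $\Lambda$ is one of the form $M[\Lambda]=\Z\Lambda\otimes M$, for an abelian group $M$.

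\begin{lemma}\label{vanish}
If $\sigma$ is nonempty, then $H^i(\Pi^\sigma;M[\Pi^\sigma])=0$ for all $i<\ell$.
\end{lemma}

\begin{proof}
Since $J$ is infinite, $H^0(J;M[J])=0$. Since $BJ$ is finite, the cohomology of the first factor of $J^n$ is
\[ H^q(J;M[J^n])\cong H^q(J;M[J])[J^{n-1}], \]
an induced $J^{n-1}$-module which is zero for $q=0$. By induction and the Lyndon--Hochschild--Serre spectral sequence, $H^i(J^n;M[J^n])=0$ for $i<n$. For each finite $n\le\ell$, the group $J^n$ is a direct factor of $\Pi^\sigma$, and induced modules restrict to induced modules. One more application of the spectral sequence gives the result.
\end{proof}

For a space $Z$, define
\[ \Psi(Z,\sigma)=Z_+\wedge A^\sigma, \]
the pushout of $Z\times A^\sigma\leftarrow Z\times\ast\rightarrow\ast$. It is functorial in $Z$. For $\tau\subseteq\sigma$, projection gives a natural map $\Psi(Z,\sigma)\to\Psi(Z,\tau)$, and $\Psi(Z,\emptyset)$ is a point. We say that a map $f\colon\Psi(Z,\sigma)\to X$ \emph{kills} an element $v\in\sigma$ if, for every $z\in Z$, its restriction to $\{z\}\times A^{\{v\}}$ is trivial on $\pi_1$. By convention, $f$ kills every $v\notin\sigma$. The next lemma is a case of the standard property of acyclic maps \cite{hh}.

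\begin{lemma}\label{epi}
For $\tau\subseteq\sigma$ and any space $X$, the map
\[ \Map(\Psi(Z,\tau),X)\to\Map(\Psi(Z,\sigma),X) \]
is an equivalence onto the components of those maps which kill every $v\notin\tau$.
\end{lemma}

\begin{proof}
Let $A'=A^{\sigma\setminus\tau}$. A pointed map $A'\to X$ which is trivial on $\pi_1$ lifts uniquely to the universal cover. By obstruction theory, the space of pointed maps from an acyclic complex to a simply connected space is contractible. Therefore $X\to\Map(A',X)$ is an equivalence onto the components of the maps which are trivial on $\pi_1$. Now apply $\Map(Z\times A^\tau,-)$. Since $A^\tau$ is connected and $\pi_1A'$ is generated by its factors, we get the desired statement for $Z\times A^\sigma\to Z\times A^\tau$. The map $\Psi(Z,\sigma)\to\Psi(Z,\tau)$ is a cobase change of this one.
\end{proof}

\section{Partial Complete Segal Spaces}

Here we say what it means for a complete Segal space, and for a presheaf topos, to be given only in a range of degrees. Throughout, $4\le k\le\infty$. We write $\tr_k$ for the restriction of a simplicial space to the full subcategory ${\bf \Delta}_{\le k}$ on the objects $[0],\ldots,[k]$. We stress that the individual spaces are left unchanged.

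Let $W$ be a contravariant functor from ${\bf \Delta}_{\le k}$ to possibly large spaces, such that the Segal maps
\[ W_n\to W_1\times_{W_0}\cdots\times_{W_0}W_1 \]
are equivalences for $n\le k$. As in \cite[\S 5]{rezk}, it has mapping spaces $\map_W(x,y)$, identities, and composition maps which are associative and unital up to homotopy. These data form a category enriched in $\Ho(\Sp)$, the \emph{enriched homotopy category} of $W$, which depends only on $\tr_2W$.

\begin{definition}
Such a $W$ is a \emph{$k$-partial complete Segal space} if $W_0\to W_1$ is an equivalence onto the components of the homotopy equivalences.
\end{definition}

The space of homotopy equivalences is equivalent to the space of morphisms equipped with a left inverse and a right inverse, which is a finite limit of copies of $W_0$, $W_1$ and $W_2$. Hence $k$-partial complete Segal spaces are closed under homotopy limits.

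For a simplicial set $D$ of dimension at most $k$, regarded as a discrete simplicial space, let $W(D)$ be the space of maps $\tr_kD\to W$. If $W=\tr_kN\C$, then $W(D)\simeq\Fun(D,\C)^\simeq$, since the two sides agree on simplices and take cell attachments to homotopy pullbacks.

Suppose that $\dim D\le k-2$, and that $\bar\delta\in W(D^\triangleright)$ extends $\delta\in W(D)$. We call $\bar\delta$ a \emph{colimit} of $\delta$ if the restriction map
\[ W(D^\triangleright\star\Delta^0)\times_{W(D^\triangleright)}\{\bar\delta\}\longrightarrow W(D\star\Delta^0)\times_{W(D)}\{\delta\} \]
is an equivalence. In other words, cocones on $\bar\delta$ are the same as cocones on $\delta$. \emph{Limits} are defined dually. For $W=\tr_kN\C$ these are the usual notions. When $k=\infty$ there is no restriction on $D$.

\begin{definition}\label{topos}
A \emph{$k$-partial presheaf topos} is a $k$-partial complete Segal space $W$ for which there are a small set $O$ of objects and maps $u_c\colon W\to\tr_kN\Sp$, for $c\in O$, such that
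\begin{enumerate}
\item every small diagram in $W$ of dimension at most $k-2$ has a limit and a colimit which are preserved by all the $u_c$,
\item a morphism which is sent to an equivalence by every $u_c$ is a homotopy equivalence, and
\item each $u_c$ is corepresented by $c$, meaning that evaluation at some point of $u_c(c)$ gives an equivalence $\map_W(c,x)\to u_c(x)$ for all $x$.
\end{enumerate}
\end{definition}

By Proposition \ref{recognize}, for $k=\infty$ we get exactly the complete Segal spaces $N\PP(\C)$. Notice that this characterization needs only coproducts and pushouts, which generate all colimits and are available for every $k\ge4$. By the first two conditions, whether a comparison map between the limits and colimits in (1) is an equivalence can be tested in spaces.

\section{Obtaining Partial Topoi from Local Systems}

In this section, we give the main construction. For a quasi-category $\C$, let $\C^{(k)}\subseteq\C$ consist of the simplices for which at most $k$ of the edges $\{i,i+1\}$ are not invertible. It is a simplicial subset, since invertible edges are closed under composition. It contains $\C^\simeq$, and every functor carries $\C^{(k)}$ into the corresponding subset of its target. For a poset it is the ordinary $k$-skeleton.

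Let $K$ be a simplicial complex, and let $P$ be the poset of its simplices, ordered by \emph{reverse} inclusion. The nerve of $P$ is the barycentric subdivision of $K$. Let $P^+=P\cup\{\emptyset\}$, so that $\emptyset$ is the largest element. Choose a value of $\ell$, and hence an acyclic space $A$, for each component of $K$.

\begin{definition}
A \emph{$k$-twist} on $K$ is a map $E\colon P^{(k)}\to\Sp^\simeq$, that is, a local system of spaces on the $k$-skeleton of $P$.
\end{definition}

A $k$-twist gives a diagram
\[ Y_E\colon (P^+)^{(k)}\to\Sp,\qquad Y_E(\sigma)=\Psi(E(\sigma),\sigma),\qquad Y_E(\emptyset)=\ast. \]
Here the extension to $\emptyset$ is the essentially unique cocone with terminal vertex. Each edge $\sigma\le\tau$ is sent to a map equivalent to $\Psi(Z,\sigma)\to\Psi(Z,\tau)$, with $Z=E(\sigma)$.

Let $\A=\PP(P)$, and write $h_\sigma$ for the representable presheaves. Let $|y|$ denote the colimit of a presheaf $y$, and let $\D\to\A$ be the left fibration classified by $y\mapsto|y|$. Its objects are the pairs $(y,t)$ with $t\in|y|$. Define
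\[ s(y,t)=\bigcap\,\{\sigma\in P \mid y(\sigma)\to|y| \text{ meets the component of } t\}. \]
This family of simplices is nonempty, and it can only grow along a morphism of $\D$. Hence $s$ is a functor $\D\to P^+$. The presheaf $h_\sigma$ is nonempty exactly on the simplices containing $\sigma$, so $s$ has the value $\sigma$ on the contractible space $|h_\sigma|$.

A left fibration reflects invertibility, so the part of $\D$ over $\A^{(k)}$ is $\D^{(k)}$. We define $G_E\colon\A^{(k)}\to\Sp$ to classify the composite of left fibrations
\[ \D^{(k)}\times_{(P^+)^{(k)}}\El(Y_E)\longrightarrow\D^{(k)}\longrightarrow\A^{(k)}. \]
Thus $G_E(y)=\colim_{t\in|y|}Y_E(s(y,t))$, and the restriction of $G_E$ to $P^{(k)}$ along the Yoneda embedding is $Y_E$. Since $\A^\simeq$ is a Kan complex, $G_E$ takes invertible edges to equivalences.

Let $n\le k$. An $m$-simplex of $\Fun(\Delta^n,\A)^\simeq$ is a map $\Delta^n\times\Delta^m\to\A$ which is invertible in the second direction, and such a map lands in $\A^{(k)}$. Composition with $G_E$ therefore gives a map $\tr_kN\A\to\tr_kN\Sp$. Using evaluation at the source of an arrow, we form the homotopy pullback
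\[ W(E)=\tr_kN\A\times_{\tr_kN\Sp}\tr_kN\Fun(\Delta^1,\Sp). \]
It is a $k$-partial complete Segal space. An object is a presheaf $y$ together with a map of spaces $G_E(y)\to b$. We single out the objects
\[ a=(\emptyset,\ \emptyset\to\ast),\qquad c_\sigma=(h_\sigma,\ \mathrm{id}_{G_E(h_\sigma)})\quad(\sigma\in P). \]

\begin{theorem}\label{construction}
Let $E$ be a $k$-twist on $K$.
\begin{enumerate}
\item $W(E)$ is a $k$-partial presheaf topos, with $O=\{a\}\cup\{c_\sigma\}$.
\item The space $\map(c_\sigma,c_\tau)$ is contractible if $\sigma\le\tau$ and empty otherwise, $\map(a,a)$ is contractible, and $\map(c_\sigma,a)$ is empty. The functor $\sigma\mapsto\map(a,c_\sigma)$ is isomorphic to $Y_E$ as a functor $P\to\Ho(\Sp)$. If $k=\infty$, the two are equivalent as functors $P\to\Sp$.
\item If $j\le k$ and $E'$ is a $k$-twist equivalent to $E$ on $P^{(j)}$, then $\tr_jW(E)\simeq\tr_jW(E')$.
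\end{enumerate}
\end{theorem}

The formula for $G_E$ does not look like that of a colimit-preserving functor, since $s$ jumps when components are glued together. The main point is that acyclicity makes it one.

\begin{prop}\label{colimits}
If $\dim D\le k-2$ and $\bar\delta\colon D^\triangleright\to\A$ is a colimit diagram, then so is $G_E\bar\delta$.
\end{prop}

\begin{proof}
Let $y$ be the vertex of $\bar\delta$, let $\bar T=D^\triangleright\times_\A\D$, and let $T$ be the part of $\bar T$ over $D$. The inclusion of the fiber $|y|$ in $\bar T$ is a weak equivalence. So is $T\subseteq\bar T$, because $|-|$ preserves colimits. By the definition of $G_E$, we must show that
\[ \colim_T\, Y_Es\longrightarrow\colim_{\bar T}\, Y_Es \]
is an equivalence. We can work with one component $\bar C$ of $\bar T$ at a time. Let $C=\bar C\cap T$, which is connected, and let $\rho$ be the value of $s$ on the component $\bar C\cap|y|$ of $|y|$.

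Every vertex $t$ of $\bar C$ has an edge to a vertex of $|y|$, so $s(t)\le\rho$. Furthermore, every point of $y(\sigma)$ comes, up to homotopy, from a point of $\bar\delta(d)(\sigma)$ for some vertex $d$ of $D$. It follows that
\begin{equation}\label{meet}
\rho=\bigcap_{t\in C}s(t).
\end{equation}
The inequality $s\le\rho$ defines a map $\bar C\times\Delta^1\to P^+$. Since $\dim D^\triangleright\le k-1$, the functor $s$ changes value at most $k-1$ times along a simplex of $\bar C$, so this map lands in $(P^+)^{(k)}$. Applying $Y_E$, we get a natural transformation from $Y_Es$ to the constant diagram at $Y_E(\rho)$. As $C\subseteq\bar C$ is a weak equivalence, it suffices to prove that
\[ \colim_{C'}\,Y_Es\longrightarrow C'\times Y_E(\rho) \]
is an equivalence for both $C'=C$ and $C'=\bar C$.

Mapping into an arbitrary space $X$, we obtain
\[ \lim_{t\in C'^{op}}\Map(Y_E(\rho),X)\longrightarrow\lim_{t\in C'^{op}}\Map(Y_E(s(t)),X). \]
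By Lemma \ref{epi}, this map is a limit of inclusions of components. It is therefore an equivalence onto the compatible families $(f_t)$ in which each $f_t$ kills every vertex $v\notin\rho$.

We claim that all compatible families have this property. Fix $v\notin\rho$ and an edge $t\to t'$, so that $f_t$ is homotopic to the composite of $f_{t'}$ with $Y_E(s(t))\to Y_E(s(t'))$. If $v\in s(t')$, then $f_t$ kills $v$ if and only if $f_{t'}$ does, because $E(s(t))\to E(s(t'))$ is an equivalence. If $v\notin s(t')$, then both kill $v$. By \eqref{meet}, some $s(t)$ omits $v$, and the corresponding $f_t$ kills $v$. Since $C'$ is connected, they all do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{construction}]
Write $G=G_E$. Let $u_{c_\sigma}$ and $u_a$ send $(y,Gy\to b)$ to $y(\sigma)$ and to $b$, respectively; they are composites of the projections with evaluation functors. By completeness, a morphism in a homotopy pullback is an equivalence when its projections are, so these maps jointly reflect equivalences. The mapping spaces of $W(E)$ are homotopy pullbacks of those of the three factors. In $\Fun(\Delta^1,\Sp)$, a map out of $\mathrm{id}_X$ is the same as a map from $X$ to the source, and a map out of $\emptyset\to\ast$ is a point of the target. Hence
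\[ \map(c_\sigma,(y,Gy\to b))\simeq y(\sigma),\qquad\map(a,(y,Gy\to b))\simeq b. \]
This proves conditions (2) and (3) of Definition \ref{topos}. It also proves part (2) of the theorem, since $u_a(c_\sigma)=G(h_\sigma)\simeq Y_E(\sigma)$ and $u_a$ is compatible with composition.

For a simplicial set $D'$ of dimension at most $k$, the space $W(E)(D')$ is the homotopy pullback of the spaces of $D'$-diagrams in the three factors. So, if $\dim D\le k-2$, a $D$-diagram consists of $\delta\colon D\to\A$ and a natural transformation $r\colon G\delta\to\beta$ of diagrams of spaces.

Choose a colimit $\bar\delta$ of $\delta$ in $\A$, and a colimit $\bar r$ of $r$ in $\Fun(\Delta^1,\Sp)$. By Proposition \ref{colimits}, we can take the source of $\bar r$ to be $G\bar\delta$. The map which tests whether $(\bar\delta,\bar r)$ is a colimit is the homotopy pullback of the corresponding maps for $\bar\delta$, $G\bar\delta$ and $\bar r$. All three are equivalences, so $(\bar\delta,\bar r)$ is a colimit. It is evidently preserved by each $u_c$.

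Next, choose limits $\bar\delta$ of $\delta$ and $\bar\beta$ of $\beta$. Then $r$ extends to $\bar r\colon G\bar\delta\to\bar\beta$. A cone on $(\delta,r)$ with vertex $(y,Gy\to b)$ consists of a cone on $\delta$ with vertex $y$, a cone on $\beta$ with vertex $b$, and an identification of the two resulting cones on $\beta$ with vertex $Gy$. Cones on $(\bar\delta,\bar r)$ have the same description, and none of the three spaces of cones involved changes when we replace $\delta$ and $\beta$ by $\bar\delta$ and $\bar\beta$. Thus $(\bar\delta,\bar r)$ is a limit, again preserved by each $u_c$. This completes the proof of (1).

In the situation of (3), the diagrams $Y_E$ and $Y_{E'}$ are equivalent on $(P^+)^{(j)}$. The left fibrations defining $G_E$ and $G_{E'}$ are then equivalent over $\A^{(j)}$. So the two maps $\tr_jN\A\to\tr_jN\Sp$ are homotopic, and the homotopy pullbacks are equivalent.
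\end{proof}

When $k=\infty$, Proposition \ref{recognize} shows that $W(E)\simeq N\PP(\C_E)$, where $\C_E$ is the full subcategory on the objects $a$ and $c_\sigma$.

\section{Recovering the Local System}

The spaces $Y_E(\sigma)$ are acyclic, so one might fear that they have forgotten $E$. In this section, we recover the stable type of $E$ from their universal covers. Let $R$ be either the sphere spectrum $\mathbb S$ or $H\Z$. We write $SZ$ for the unreduced suspension of $Z$, pointed by its south pole. The north pole gives a natural map $\mathbb S\to R\wedge SZ$.

Let $Q$ be a poset and $Y\colon Q\to\Sp$ an arbitrary diagram. Let $Y\to B$ be the objectwise map to the Postnikov $1$-type. Its fibers form a diagram $\widetilde Y\colon\El(B)\to\Sp$, and we let $L=R\wedge S\widetilde Y$. For $\sigma\le\tau$, define $\theta_Y(\sigma,\tau)$ to be the connective cover of the spectrum of sections of the pullback of $L$ along $B(\sigma)\to B(\tau)$.

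To see how this construction is functorial, let $\Tw(Q)$ be the poset of pairs $\sigma\le\tau$, with $(\sigma,\tau)\le(\sigma',\tau')$ when $\sigma'\le\sigma\le\tau\le\tau'$. The projection $(\sigma,\tau)\mapsto\tau$ is a weak equivalence $\Tw(Q)\to Q$. The maps of diagrams
\[ B(\sigma)\times\Map_Q(\tau,-)\longrightarrow B \]
depend contravariantly on $(\sigma,\tau)\in\Tw(Q)$. The source has category of elements $B(\sigma)\times Q_{\ge\tau}$, and the limit of $L$ over it is the above spectrum of sections. Hence $\theta_Y$ is a functor from $\Tw(Q)$ to spectra, and the north poles give a natural map $\varepsilon_Y\colon\mathbb S\to\theta_Y$ from the constant diagram. The pair $(\theta_Y,\varepsilon_Y)$ is functorial for equivalences of diagrams and compatible with restriction to subposets.

\begin{prop}\label{recover}
Let $Q\subseteq P$ be a subposet, let $E\colon Q\to\Sp^\simeq$ have simply connected values, and let $Y(\sigma)=\Psi(E(\sigma),\sigma)$. Suppose that either
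\begin{enumerate}[\upshape (i)]
\item $R=\mathbb S$ and $\ell=\infty$, or
\item $R=H\Z$, the values of $E$ are $(m-1)$-spheres, and $\ell\ge m+2$.
\end{enumerate}
Then there is a natural equivalence $R\wedge SE(\tau)\to\theta_Y(\sigma,\tau)$ of functors on $\Tw(Q)$, compatible with the maps from $\mathbb S$ and with restriction to subposets.
\end{prop}

\begin{proof}
Let $Z=E(\tau)$. Taking fibers over $A^\tau$ in the pushout defining $\Psi(Z,\tau)$, we see that the fiber of the projection $\Psi(Z,\tau)\to A^\tau$ is the pushout of
\[ Z\leftarrow Z\times\Pi^\tau\rightarrow\Pi^\tau, \]
namely the join $Z\ast\Pi^\tau$. It is simply connected, so $B(\tau)=A^\tau$, naturally in $\tau$. The inclusion of $Z$ in the join is a natural map from the pullback of $E$ to $\widetilde Y$, with cofiber $SZ\wedge\Pi^\tau_+$. We obtain a natural map $R\wedge SE\to L$, whose cofiber over $A^\tau$ is
\[ R\wedge\Sigma SZ\wedge\Pi^\tau_+, \]
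with $\Pi^\tau$ acting by translation on the last factor.

Now take sections over $A^\sigma$. Since $A^\sigma$ is acyclic, the constant sections give a natural equivalence from $R\wedge SZ$ to the sections of the first term. It remains to show that the sections of the cofiber have no homotopy in degrees $\ge0$. The factor $A^{\sigma\setminus\tau}$ is acyclic, so we may compute them over $A^\tau$. The cofiber is connective and its homotopy groups are induced $\Pi^\tau$-modules. In case (i), Lemma \ref{vanish} shows that the sections of every Postnikov stage are contractible, and we pass to the limit. In case (ii), the $i$th homotopy group of the sections is $H^{m+1-i}(\Pi^\tau;\Z[\Pi^\tau])$, which vanishes for $i\ge0$ by the same lemma.
\end{proof}

\section{A Partial Topos Arising from No Simplicial Category}

We can now answer the first question of the introduction.

\begin{theorem}\label{nomodel}
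For every finite $k\ge4$ there is a $k$-partial presheaf topos $W$ whose enriched homotopy category is not equivalent to that of any simplicial category. In particular, there is no Segal space $W'$ with $\tr_2W'\simeq\tr_2W$.
\end{theorem}

We need a group action on homology which can be realized up to high order but not coherently. Such actions were found by Carlsson \cite{carlsson} and studied further by Benson and Habegger \cite{bh}. Since we need the statement for spectra, we include a version of their argument.

\begin{prop}\label{steenrod}
Let $p$ be an odd prime and $\Gamma=(\Z/p)^2$. There is a $\Z\Gamma$-module $M$, free of finite rank over $\Z$, with the following property. No connective spectrum with an action of $\Gamma$ has its mod $p$ homology concentrated in one degree and isomorphic there to the module $M/p$.
\end{prop}

\begin{proof}
The ring $H^*=H^*(\Gamma;\F_p)$ is a free module over a polynomial subring $\F_p[x_1,x_2]$, where $x_1$ and $x_2$ are reductions of integral classes of degree $2$. Choose a nonsquare $\lambda\in\F_p$, and let $\zeta=x_1^2-\lambda x_2^2$, an irreducible polynomial. Let $\Omega$ be a fourth syzygy of $\Z$ in a resolution by finitely generated free $\Z\Gamma$-modules, and represent an integral lift of $\zeta$ by a map $\Omega\to\Z$. Adding the augmentation, we define $M$ by the exact sequence
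\[ 0\to M\to\Omega\oplus\Z\Gamma\to\Z\to0. \]
Apply $\Ext^i_{\Z\Gamma}(-,\F_p)$. For $i\ge1$ the surjection induces $\zeta\colon H^i\to H^{i+4}$, which is injective. Therefore the $H^*$-module
\[ V=\bigoplus_{i\ge1}H^i(\Gamma;\Hom(M,\F_p)) \]
is isomorphic to the part of $H^*/(\zeta)$ in degrees at least $5$. It is a nonzero torsion-free module over the domain $\F_p[x_1,x_2]/(\zeta)$, so its annihilator in $\F_p[x_1,x_2]$ is $(\zeta)$.

Suppose that $X$ is a spectrum with $\Gamma$-action whose mod $p$ homology is $M/p$, in degree $n$. By the homotopy orbit spectral sequence, $V\cong H^{>n}(X_{h\Gamma};\F_p)$ as $H^*$-modules. In particular, the Steenrod operation $\mathrm P^1$ acts on $V$. For $w\in V$, the Cartan formula gives
\[ 0=\mathrm P^1(\zeta w)=\mathrm P^1(\zeta)\,w+\zeta\,\mathrm P^1(w)=\mathrm P^1(\zeta)\,w, \]
so $\mathrm P^1(\zeta)\in(\zeta)$. However, since $\lambda^{(p-1)/2}=-1$,
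\[ \mathrm P^1(\zeta)=2x_1^{p+1}-2\lambda x_2^{p+1}\equiv-4\lambda x_2^{p+1}\not\equiv0\pmod\zeta. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{nomodel}]
Choose an odd prime $p$ with $2p-2\ge k$. Let $\Gamma$ and $M$ be as in Proposition \ref{steenrod}, with $M$ of rank $r$. Let $K$ be a simplicial complex of the homotopy type of $B\Gamma$, and take $\ell=\infty$ and $R=\mathbb S$.

Fix $d\ge2p$, and let $Z$ be a wedge of $r$ copies of the $p$-local sphere $S^d_{(p)}$. We have $\pi_iZ=0$ for $i<d$, and $\pi_{d+i}Z=0$ for $0<i<2p-3$. Hence
\[ \pi_1B\Aut^h(Z)=GL_r(\Z_{(p)}),\qquad\pi_iB\Aut^h(Z)=0\quad\text{for }1<i<2p-2. \]
The module $M_{(p)}$ gives a map $P\to BGL_r(\Z_{(p)})$. The obstructions to lifting it to $B\Aut^h(Z)$ lie in cohomological degrees at least $2p-1$, so it lifts over $P^{(k)}$. We obtain a $k$-twist $E$ with fiber $Z$ whose monodromy on $H_d(Z)$ is $M_{(p)}$. By Theorem \ref{construction}, $W=W(E)$ is a $k$-partial presheaf topos.

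Suppose that its enriched homotopy category is equivalent to that of a simplicial category, and let $\C$ be the associated quasi-category. Denote by $a'$ and $c'_\sigma$ the objects corresponding to $a$ and $c_\sigma$. The mapping spaces between the $c'_\sigma$ are empty or contractible, so the full subcategory which they span is equivalent to the poset $P$. Therefore
\[ Y'(\sigma)=\Map_\C(a',c'_\sigma) \]
is a fully coherent diagram $P\to\Sp$. By Theorem \ref{construction}(2), there is an isomorphism $\alpha\colon Y'\cong Y_E$ of functors $P\to\Ho(\Sp)$.

Let $\theta=\theta_{Y'}$. Applying Proposition \ref{recover} to the subposet $\{\sigma\}$, we get from $\alpha_\sigma$ an isomorphism $\theta(\sigma,\sigma)\cong\Sigma^\infty SE(\sigma)$ in the homotopy category of spectra. For $\sigma<\tau$, the naturality square of $\alpha$ commutes up to homotopy. A choice of homotopy gives an equivalence between the restrictions of $Y'$ and $Y_E$ to $\{\sigma,\tau\}$, with components $\alpha_\sigma$ and $\alpha_\tau$. Applying Proposition \ref{recover} to this subposet, we find that both maps
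\begin{equation}\label{zigzag}
\theta(\sigma,\sigma)\longrightarrow\theta(\sigma,\tau)\longleftarrow\theta(\tau,\tau)
\end{equation}
are equivalences. Furthermore, under the isomorphisms just chosen, the resulting map $\theta(\sigma,\sigma)\to\theta(\tau,\tau)$ is the one induced by $E(\sigma)\to E(\tau)$.

Every morphism of $\Tw(P)$ factors as $(\sigma,\tau)\to(\sigma',\tau)\to(\sigma',\tau')$. Precomposing the first map with $(\tau,\tau)\to(\sigma,\tau)$, and the second with $(\sigma',\sigma')\to(\sigma',\tau)$, we see from \eqref{zigzag} and the two-out-of-three property that $\theta$ inverts both. Thus $\theta$ is a local system on $\Tw(P)\simeq B\Gamma$, that is, a spectrum with an action of $\Gamma$. The zigzag \eqref{zigzag} lies over the edge $\sigma\to\tau$ of $P$, so the monodromy of $\theta$ on homology is that of $E$. Hence the mod $p$ homology of this connective spectrum is $M/p$, concentrated in degree $d+1$, contradicting Proposition \ref{steenrod}.

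The last statement follows because every Segal space has the enriched homotopy category of a simplicial category \cite[\S 14]{rezk}, \cite{three}.
\end{proof}

\section{Homotopy Theories Which Agree Through Every Finite Degree}

In this section, we turn to the second question. We first treat a single value of $k$, where the examples can be taken to be finite, and then all values at once. All twists are now $\infty$-twists, and $R=H\Z$.

We begin with an observation. Every object of $\C_E$ has a contractible space of endomorphisms, and so has no proper retracts in $\PP(\C_E)$. By Proposition \ref{recognize}, $\PP(\C_E)$ therefore determines $\C_E$, and the same holds for disjoint unions of such categories. The spaces $Y_E(\sigma)$ are nonempty, so $a$ is distinguished as the only object of $\C_E$ which maps to every object. Thus, for two twists on $K$, an equivalence $\C_E\simeq\C_{E'}$ gives an automorphism $\varphi$ of $P$ and an equivalence of diagrams
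\begin{equation}\label{compare}
Y_E\simeq Y_{E'}\circ\varphi.
\end{equation}

\subsection{Case 1: a fixed degree}

For an even integer $m\ge4$, let $K_m=\partial\Delta^{m+1}$, and take $\ell=m+2$. Let $E_m^0$ be the constant twist with fiber $S^{m-1}$, and let $E_m^1$ be the twist given by the unit tangent bundle of $S^m$. For $k<m$, the inclusion $P^{(k)}\to P\simeq S^m$ is nullhomotopic, so the two twists are equivalent on $P^{(k)}$. By Theorem \ref{construction}(3),
\[ \tr_kN\PP(\C_{E_m^0})\simeq\tr_kN\PP(\C_{E_m^1}). \]

By Proposition \ref{recover}(ii), for either twist $\theta_Y$ is the local system $H\Z\wedge SE$ on $S^m$. It is constant with fiber $\Sigma^mH\Z$, and $\varepsilon_Y$ is, up to sign, the Euler class of $E$ in $H^m(S^m;\Z)$. This class is $0$ for $E_m^0$ and $\pm2$ for $E_m^1$. Whether $\varepsilon_Y$ is nullhomotopic is unaffected by equivalences of diagrams and by automorphisms of $P$. So \eqref{compare} cannot hold, and the two presheaf categories are not equivalent.

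Notice that both categories $\C_E$ have finitely many objects. Their mapping spaces are empty, contractible, or of the form $S^{m-1}_+\wedge A^\sigma$, so they have the homotopy types of finite complexes.

\subsection{Case 2: all degrees at once}

We use an absorption argument like the one in Adams's example of distinct spaces with the same Postnikov sections \cite{adams}. Let $\mathbb E$ be the set of even integers $m\ge4$, and let $K$ be the disjoint union of the $K_m$, with $\ell=m+2$ on $K_m$. For a subset $I\subseteq\mathbb E$, let $E_I$ be the twist which is $E_m^1$ on $K_m$ if $m\in I$, and $E_m^0$ otherwise. Write $\C_I$ for $\C_{E_I}$; this category is connected.

The components of $P$ have different dimensions, so every automorphism of $P$ preserves each of them. By \eqref{compare} and Case 1, $\C_I\simeq\C_{I'}$ implies that $I=I'$. On the other hand, by Theorem \ref{construction}(3), $\tr_kN\PP(\C_I)$ depends up to equivalence only on $I\cap[0,k]$.

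Now let $\mathcal F$ be a countable dense subset of the Cantor space of subsets of $\mathbb E$, and let $\C_{\mathcal F}=\coprod_{I\in\mathcal F}\C_I$. Then
\[ \tr_kN\PP(\C_{\mathcal F})\simeq\prod_{I\in\mathcal F}\tr_kN\PP(\C_I). \]
Each subset of $\mathbb E\cap[0,k]$ occurs as $I\cap[0,k]$ for a countably infinite set of $I\in\mathcal F$. So, for every finite $k$, the product is independent of $\mathcal F$ up to equivalence. However, $\PP(\C_{\mathcal F})$ determines $\C_{\mathcal F}$, hence its connected components, and hence $\mathcal F$. There are $2^{\aleph_0}$ choices of $\mathcal F$.

Since Quillen equivalent model categories have equivalent underlying quasi-categories, we have proved the following theorem.

\begin{theorem}\label{nonunique}
There is a family of $2^{\aleph_0}$ simplicial categories, each with countably many objects and with mapping spaces of the homotopy types of finite complexes, such that
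\begin{enumerate}
\item their $\infty$-topoi of presheaves are pairwise inequivalent, so that no two of their model categories of simplicial presheaves are connected by a zigzag of Quillen equivalences, and
\item for any two of these model categories, with complete Segal spaces $W$ and $W'$, we have $\tr_kW\simeq\tr_kW'$ for every finite $k$.
\end{enumerate}
For any single finite $k$, there is a pair satisfying \textup{(1)} and $\tr_kW\simeq\tr_kW'$ in which both simplicial categories have finitely many objects.
\end{theorem}

\end{document}
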